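# A universal threshold for Markovian dynamics and the maximal information backflow from a relaxing bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang, Brun and Jordan found that a qubit coupled to one continuously cooled bath qubit becomes exactly Markovian at a finite cooling rate. In this work, we prove that their model is the worst case among three broad families of baths of arbitrary dimension, which describe dephasing, noise along all three axes, and emission into lossy networks. Let $\lambda$ be the relaxation gap of the bath and $W$ the width of the range of coherent frequencies. If $\lambda\ge W$, no information ever flows back to the qubit, and the dephasing and emission dynamics are completely positive divisible. If $\lambda<W$, we find the earliest time at which backflow can begin, and show that the trace-distance measure of non-Markovianity is at most $[\exp(\pi\lambda/\sqrt{W^2-\lambda^2})-1]^{-1}$. The threshold, the time and the bound are all optimal. No weak-coupling approximation is made.

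## I. Introduction

An open quantum system passes information to its environment, and part of this information may later return. Whether it does is the basis of the modern distinction between Markovian and non-Markovian dynamics [1,2]. One criterion for Markovianity requires the evolution between any two times to be a completely positive (CP) map [3]. Another requires that two states never become more distinguishable [4].

In several solvable models, both criteria are met exactly once the bath relaxes faster than a finite rate. Pang, Brun and Jordan (PBJ) [5] coupled two qubits by $\xi\sigma_x\otimes\sigma_x$ and cooled one of them at rate $\kappa$. They showed that the other is Markovian if and only if $\kappa\ge8|\xi|$, and computed the total backflow below this threshold. The same coherence function and backflow formula arise for random telegraph noise [6], and the resonant damped Jaynes–Cummings model has the corresponding threshold [7].

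Larger baths are harder to treat. Figotin and Welters [8] studied the overdamping of eigenmodes in general systems with lossy and lossless parts, but the absence of oscillating modes does not exclude backflow. Holst, Blasi and Khandelwal [9] recently showed that two Lorentzian baths can already cause a revival when all eigenvalues are real, and they evaluated the backflow in that model numerically. Mäkelä [10] bounded non-Markovianity measures in terms of the reduced master equation, which must first be known.

This leaves a natural question: is there a relaxation rate that makes the dynamics Markovian whatever the structure of the bath, and how much information can return at lower rates?

In this paper, we answer both parts with optimal constants for three families of models. To our knowledge, sharp results of this kind were previously available only model by model. The main step is a differential inequality for the amplitude stored in system-bath correlations, which allows any of these baths to be compared with one damped oscillator. We combine it with the classical Sturm comparison and Prüfer angle methods [11], and with a decreasing quantity that limits all future revivals.

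## II. Markovian quantum dynamics

Let $\Lambda_t$ be the reduced evolution of a qubit. It is *CP-divisible* on $[0,T)$ if $\Lambda_t=\Lambda_{t,u}\Lambda_u$ with $\Lambda_{t,u}$ completely positive and trace preserving for all $0\le u\le t<T$. It is *P-divisible* if $\Lambda_{t,u}$ is positive and trace preserving. Either property prevents the trace distance $D(t)=\frac12\|\Lambda_t(\rho_1-\rho_2)\|_1$ from increasing. The total backflow is measured by [4]

$$
\mathcal N=\sup_{\rho_1,\rho_2}\int_0^\infty(\dot D)_+\,dt,\qquad x_+=\max(x,0). \tag{1}
$$

*Model.*— The qubit and the bath obey

$$
\partial_t\rho^{SB}=-i[H,\rho^{SB}]+({\rm id}\otimes\mathcal L)\rho^{SB}, \tag{2}
$$

where $\mathcal L$ is a Lindblad generator. Initially the bath is uncorrelated with the qubit and is in a stationary state $\rho^B$ of $\mathcal L$. We write $\langle X\rangle_B={\rm Tr}(\rho^BX)$, and $w(X)$ for the difference between the largest and smallest eigenvalues of a self-adjoint $X$.

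In the first two families, the bath has any finite dimension. Let $\mathcal A$ be a unital $*$-algebra of bath operators that contains those appearing in $H$ and is invariant under the Heisenberg generator $\mathcal L^\dagger$. The algebra of all bath operators always has these properties. Give $\mathcal A$ the inner product $(X,Y)=\langle X^\dagger Y\rangle_B$, discarding null vectors, and write

$$
\mathcal L^\dagger=-\Gamma+iK
$$

with $\Gamma$ and $K$ self-adjoint. We assume a relaxation gap $\lambda>0$:

$$
(X,\Gamma X)\ge\lambda(X,X)\quad\text{whenever }\langle X\rangle_B=0. \tag{3}
$$

For a reversible bath, $K=0$ and $\lambda$ is the ordinary spectral gap. We do not require reversibility.

**(a) Dephasing.** Let $H=|0\rangle\langle0|\otimes B_0+|1\rangle\langle1|\otimes B_1$, with $\langle[B_0,X]\rangle_B=0$ for all $X\in\mathcal A$. Set $W=w(K)+w(B_0)+w(B_1)$. The condition on $B_0$ is automatic if $\mathcal A$ is commutative. It is also automatic if $B_0=0$, which describes a Ramsey experiment with any quantum bath that has relaxed while the qubit was in $|0\rangle$.

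**(b) Three-axis noise.** Let $H=\sum_{j=x,y,z}\sigma_j\otimes B_j$, with $\langle B_j\rangle_B=0$ and $\langle[X,Y]\rangle_B=0$ for all $X,Y\in\mathcal A$. Set $W=w(K)+2w(H)$. This includes zero-mean fields driven by a stationary finite Markov chain, and quantum baths at infinite temperature.

**(c) Emission.** The qubit exchanges excitations with finitely many bosonic modes, which may be detuned and coupled to one another by arbitrary hopping terms. The modes start in the vacuum and lose excitations at rates $\kappa_j$. Set $\lambda=\frac12\min_j\kappa_j$ and $W=w(H_1)$, where $H_1$ is the total Hamiltonian in the one-excitation sector.

In Appendix A, each family is reduced to a vector equation

$$
\dot\Psi=(-\Gamma+iV)\Psi,\qquad \Pi\Psi(0)=\Psi(0),\qquad\|\Psi(0)\|=1. \tag{4}
$$

Here $\Pi$ is an orthogonal projection, $\Gamma$ and $V$ are self-adjoint, and for some real $m$,

$$
\Gamma\Pi=0,\qquad \Gamma\ge\lambda(1-\Pi),\qquad \Pi V\Pi=m\Pi,\qquad w(V)\le W. \tag{5}
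$$

We do not assume that $\Gamma$ and $V$ commute. The quantity of interest is

$$
r(t)=\|\Pi\Psi(t)\|.
$$

In (a) and (c), $r=|c_t|$, where $c_t$ is the factor multiplying the coherence of the qubit. In (b), the dynamics is unital, and $r$ is the length of an evolved unit Bloch vector.

We will compare $r$ with

$$
c_*(t)=e^{-\lambda t/2}\Big(\cos\omega t+\frac{\lambda}{2\omega}\sin\omega t\Big),\qquad \omega=\tfrac12\sqrt{W^2-\lambda^2}, \tag{6}
$$

continued analytically when $\lambda\ge W$. Its first zero is at

$$
t_*=\frac{\pi-\arccos(\lambda/W)}{\omega}\quad(\lambda<W),\qquad t_*=\infty\quad(\lambda\ge W). \tag{7}
$$

The PBJ model belongs to both (a) and (b), with $\mathcal A={\rm span}\{1,\sigma_x\}$, $K=0$, $\lambda=\kappa/2$ and $W=4|\xi|$. Its coherence is exactly $c_*$ [5]. One resonant mode gives the same function in (c).

## III. Completely positive divisibility

We first ask how long the dynamics must remain Markovian. The following result is proved in Appendix A.

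**Result 1.** *For every solution of Eqs. (4) and (5), and all $0<t<t_*$,*

$$
0\le-\frac{\dot r}{r}\le-\frac{\dot c_*}{c_*},\qquad\text{and hence}\qquad r(t)\ge c_*(t)>0. \tag{8}
$$

In (a) and (c), the map from time $u$ to time $t$ is a dephasing or amplitude damping map with parameter $c_t/c_u$. It is completely positive exactly when $|c_t/c_u|\le1$. In (b), Eq. (8) holds for every initial Bloch vector. Thus $\Lambda_u$ is invertible and $\Lambda_t\Lambda_u^{-1}$ maps the Bloch ball into itself.

Therefore, *on $[0,t_*)$ the dynamics is CP-divisible in (a) and (c), and P-divisible in (b). This holds for all times whenever*

$$
\lambda\ge W. \tag{9}
$$

Neither $t_*$ nor the condition (9) can be improved in any of the three families. For every $\lambda<W$, each contains a model with $r=|c_*|$, which increases immediately after $t_*$.

Two examples show how this extends the PBJ threshold. First, take any number of bath qubits, cooled independently at rates at least $\kappa$. Let $H=\sigma_x\otimes B$, where $B$ is any real function of the bath operators $\sigma_x^{(j)}$, including many-body terms. Products of distinct $\sigma_x^{(j)}$ form an orthonormal eigenbasis of $\mathcal L^\dagger$ in the algebra they generate. Hence $K=0$, and we may take $\lambda=\kappa/2$. The dynamics is CP-divisible whenever

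$$
\kappa\ge8\|B\|,
$$

with the same constant as for one bath qubit.

Second, let an arbitrary bath be reset to an arbitrary state at rate $\lambda$, so that $\mathcal L\rho=\lambda(\rho^B\,{\rm Tr}\rho-\rho)$. For $H=\sigma_x\otimes B$ with any Hermitian $B$, take the algebra generated by $B$. The dynamics is then CP-divisible whenever $\lambda\ge2w(B)$.

## IV. Distinguishability of quantum states

Below the threshold, a large bath may produce many irregular revivals, and $r$ need not vanish between them. Their sum can nevertheless be bounded sharply.

Suppose two initial Bloch vectors differ by $\Delta_z$ along the $z$ axis and by $\Delta_\perp$ across it. Their trace distance is $D=\Phi(r)$, where in (a), (b) and (c), respectively,

$$
\Phi(r)=\tfrac12\sqrt{\Delta_z^2+r^2\Delta_\perp^2},\qquad
\tfrac r2\sqrt{\Delta_z^2+\Delta_\perp^2},\qquad
\tfrac r2\sqrt{r^2\Delta_z^2+\Delta_\perp^2}. \tag{10}
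$$

In (b), $\Psi(0)$ is chosen along the difference of the two states. Each $\Phi$ is convex, nondecreasing and continuously differentiable on $[0,1]$, with values in $[0,1]$.

**Result 2.** *Let $0<\lambda<W$. For every solution of Eqs. (4) and (5), and every convex, nondecreasing, continuously differentiable $\Phi$ on $[0,1]$,*

$$
\int_0^\infty\Big(\frac{d}{dt}\Phi(r)\Big)_+dt\le\mathcal N_*\,[\Phi(1)-\Phi(0)],\qquad
\mathcal N_*=\frac1{\exp\Big(\dfrac{\pi\lambda}{\sqrt{W^2-\lambda^2}}\Big)-1}. \tag{11}
$$

*In particular, every model in (a), (b) and (c) satisfies*

$$
\mathcal N\le\mathcal N_*. \tag{12}
$$

The proof is in Appendix B. The revivals of $|c_*|$ rise from zero to $\mu,\mu^2,\ldots$, where $\mu=e^{-\pi\lambda/2\omega}$. Their sum is $\mu/(1-\mu)=\mathcal N_*$, so the bound is attained in each family. With $\lambda=\kappa/2$ and $W=4|\xi|$, $\mathcal N_*$ is the value computed by PBJ. Their formula is thus the exact maximum over all these baths.

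The maximizer is essentially unique. We show in Appendix B that if a pair of states attains $\mathcal N_*$, then $\Psi$ stays in a two-dimensional subspace on which $V-m=\frac W2\sigma_x$ and $\Gamma={\rm diag}(0,\lambda)$. Any further structure of the bath that takes part in the evolution lowers the backflow.

## V. Bath correlation time

In (a) and (b), the gap condition (3) is equivalent to

$$
|(X,e^{t\mathcal L^\dagger}X)|\le e^{-\lambda t}(X,X) \tag{13}
$$

for all $t\ge0$ and all zero-mean $X\in\mathcal A$ (see Appendix C). So $\tau_B=1/\lambda$ is a bath correlation time, and Eq. (9) reads $W\tau_B\le1$. No separation of time scales is needed, however large the dimension of the bath.

Two features of the assumptions are essential, as we check in Appendix C. First, $W$ cannot be replaced by the coupling strength alone, because a sufficiently detuned mode causes backflow at arbitrarily weak coupling [4].

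Second, the condition $\Pi V\Pi=m\Pi$, which is the zero-mean condition in (b), cannot be dropped. Adding any nonzero system Hamiltonian $\epsilon\sigma_z$ to the PBJ model produces backflow at every finite cooling rate. This agrees with the findings of Rossi and Paris [12] for transverse telegraph noise.

## VI. Conclusions

For dephasing, three-axis noise and emission, the gap $\lambda$ and the width $W$ determine the worst possible memory effect exactly. There is no backflow if $\lambda\ge W$. Otherwise, backflow cannot start before $t_*$ and cannot exceed $\mathcal N_*$ in total. A single cooled qubit or damped mode attains these limits.

A particular bath may become Markovian at a lower rate, and for three-axis noise we have proved P-divisibility only. It remains open whether the same bounds hold for general quantum baths without the commutator conditions in (a) and (b).

# Appendices

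## A. Evolution of the system

### 1. Reduction to a common form

The maps $T_t=e^{t\mathcal L^\dagger}$ are unital and completely positive, so they obey the Schwarz inequality $T_t(X)^\dagger T_t(X)\le T_t(X^\dagger X)$ [13]. Since $\rho^B$ is stationary, $(T_tX,T_tX)\le(X,X)$. Thus $T_t$ preserves null vectors, and $\Gamma\ge0$. Moreover, $\mathcal L^\dagger1=0$ and $(1,\mathcal L^\dagger X)=0$ for all $X$, which gives $\Gamma1=K1=0$.

Left multiplication by a Hermitian $B\in\mathcal A$ is self-adjoint. If $\langle[B,X]\rangle_B=0$ on $\mathcal A$, then so is right multiplication, because

$$
(X,YB)=\langle BX^\dagger Y\rangle_B=(XB,Y).
$$

By this symmetry and the Cauchy–Schwarz inequality, both maps preserve null vectors. Their eigenvalues are among those of $B$.

In (a), the populations are constant and $\rho_{01}(t)=c_t\rho_{01}(0)$. In the Heisenberg picture, $c_t=(1,\Psi(t))$, where

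$$
\dot\Psi=\mathcal L^\dagger\Psi+i(B_1\Psi-\Psi B_0),\qquad\Psi(0)=1.
$$

This is Eq. (4), with $VX=KX+B_1X-XB_0$ and $\Pi$ the projection onto $1$. Since $\Pi$ has rank one, $\Pi V\Pi$ is a multiple of $\Pi$. Subadditivity of $w$ gives $w(V)\le W$.

In (b), use the inner product $\frac12{\rm Tr}[(1\otimes\rho^B)X^\dagger Y]$ on $M_2\otimes\mathcal A$. The underlying functional vanishes on commutators, so $[H,\cdot]$ is self-adjoint, with width at most $2w(H)$. The Heisenberg generator is $G=-\Gamma+i(K+[H,\cdot])$, with $\Gamma$ and $K$ acting on the bath factor.

Let $\Pi(O\otimes X)=\langle X\rangle_B\,O\otimes1$. Then $\Lambda_t^\dagger=\Pi e^{tG}\Pi$, and taking the adjoint gives $\Lambda_t=\Pi e^{tG^\dagger}\Pi$. This is Eq. (4) with $V=-K-[H,\cdot]$, and the zero-mean condition gives $\Pi V\Pi=0$. Since $G^\dagger(1\otimes1)=0$, the dynamics is unital.

In (c), the one-excitation amplitudes obey Eq. (4) with $V=-H_1$ and $\Gamma={\rm diag}(0,\kappa_1/2,\kappa_2/2,\ldots)$. Here $\Pi$ projects onto the state in which the qubit is excited. Every quantum jump leads to the joint vacuum. Thus the qubit amplitude $c_t$ gives $\rho_{11}(t)=|c_t|^2\rho_{11}(0)$ and $\rho_{10}(t)=c_t\rho_{10}(0)$.

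### 2. A differential inequality

The case $W=0$ is trivial. In the rest of Appendix A and in Appendix B, we choose the unit of time so that $W=2$, and hence $\omega^2=1-\lambda^2/4$. Adding a constant to $V$ changes only the phase of $\Psi$, so we may assume $\|V\|\le1$. Define

$$
Q=1-\Pi,\qquad v=QV\Pi,\qquad Y=QVQ-mQ.
$$

Applying $V$ to unit vectors in the range of $\Pi$ gives $m^2+\|v\|^2\le1$. For a unit vector $a$ in the range of $Q$,

$$
\|v^\dagger a\|^2+\|(Y+m)a\|^2=\|Va\|^2\le1.
$$

So both $|m|$ and $\|(Y+m)a\|$ are at most $\sqrt{1-\|v^\dagger a\|^2}$. By the triangle inequality, for every $a$ in the range of $Q$,

$$
\|v^\dagger a\|^2+\tfrac14\|Ya\|^2\le\|a\|^2. \tag{S1}
$$

The components $\chi=e^{-imt}\Pi\Psi$ and $\psi=e^{-imt}Q\Psi$ satisfy

$$
\dot\chi=iv^\dagger\psi,\qquad\dot\psi=iv\chi-(\Gamma-iY)\psi,\qquad\psi(0)=0. \tag{S2}
$$

Eliminating $\chi$, we obtain

$$
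\ddot\psi+(\Gamma-iY)\dot\psi+vv^\dagger\psi=0. \tag{S3}
$$

If $\psi\equiv0$, then $r\equiv1$ and both results hold. Otherwise, analyticity implies that $r=\|\chi\|$ and $s=\|\psi\|$ have finitely many zeros in each bounded interval. Wherever $s>0$, define

$$
\gamma=\frac{(\psi,\Gamma\psi)}{s^2}\in[\lambda,\|\Gamma\|],\qquad \alpha=\frac{\dot s}{s},\qquad k=\alpha+\frac\gamma2.
$$

From $\frac d{dt}(r^2+s^2)=-2\gamma s^2$ and $\|v\|\le1$,

$$
-r\dot r=\Big(k+\frac\gamma2\Big)s^2,\qquad|\dot r|\le\|v^\dagger\psi\|\le s. \tag{S4}
$$

Now differentiate $ks^2={\rm Re}(\psi,\dot\psi)+\frac12(\psi,\Gamma\psi)$ and use Eq. (S3). The terms containing $\Gamma$ cancel, leaving

$$
\frac d{dt}(ks^2)=\|\dot\psi\|^2+{\rm Re}(\psi,iY\dot\psi)-\|v^\dagger\psi\|^2.
$$

Write $\dot\psi=\alpha\psi+\eta$, so that ${\rm Re}(\psi,\eta)=0$. Since ${\rm Re}(\psi,iY\psi)=0$,

$$
\begin{aligned}
\frac d{dt}(ks^2)&\ge\alpha^2s^2+\|\eta\|^2-\|Y\psi\|\|\eta\|-\|v^\dagger\psi\|^2\\
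&\ge\alpha^2s^2-\tfrac14\|Y\psi\|^2-\|v^\dagger\psi\|^2\ \ge\ (\alpha^2-1)s^2,
\end{aligned}
$$

where the last step is Eq. (S1). The left side equals $(\dot k+2\alpha k)s^2$, and $\alpha-k=-\gamma/2$. Therefore,

$$
\dot k\ge-k^2+\frac{\gamma^2}4-1\ge-k^2-\omega^2. \tag{S5}
$$

Both bounds will follow from the scalar relations (S4) and (S5).

### 3. Proof of Result 1

Let $y_*(t)=\sin(\omega t)/\omega$, understood as $t$ if $\omega=0$, and let $f=e^{-\lambda t/2}y_*$. Then $f>0$ on $(0,t_*)$, and

$$
f''+\lambda f'+f=0,\qquad c_*=f'+\lambda f,\qquad c_*'=-f. \tag{S6}
$$

Let $T$ be the first positive zero of $s$, or infinity if there is none. On $(0,T)$, put $y=s\exp(\frac12\int_0^t\gamma)$. Then $\dot y=ky$, and Eq. (S5) gives $\ddot y+\omega^2y\ge0$.

The Wronskian $\dot yy_*-y\dot y_*$ tends to zero as $t\to0$, since $\dot y$ is bounded there. Its derivative is $(\ddot y+\omega^2y)y_*$, which is nonnegative for $t<\min(T,t_*)$. On this interval, therefore,

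$$
k\ge\frac{\dot y_*}{y_*}=\frac{c_*}{f}-\frac\lambda2.
$$

In particular, $\dot y/y\ge-\lambda/2$. So $y$ cannot tend to zero at a positive time before $t_*$, and $T\ge t_*$.

For $0<t<t_*$, Eq. (S4) now gives

$$
0<\frac{c_*}{f}s^2\le-r\dot r\le rs.
$$

Hence $r>0$, $\dot r<0$, and $-\dot r/r\le s/r\le f/c_*=-\dot c_*/c_*$. This proves Eq. (8).

## B. Non-Markovianity measure based on trace distance

Throughout this appendix, $0<\lambda<2$ and $\mu=e^{-\pi\lambda/2\omega}$. On $(0,\pi/\omega)$, $f$ is positive and $c_*$ decreases from $1$ to $-\mu$.

### 1. An increasing weight

Define

$$
h(\tau)=\frac{[1-c_*(\tau)][\mu+c_*(\tau)]}{f(\tau)^2},\qquad0<\tau<\pi/\omega. \tag{S7}
$$

The numerator and the denominator both have double zeros at each endpoint. So $h$ extends to a positive analytic function on the closed interval. We claim that $h'>0$.

Put $\theta=f'/f$, $a=(1-c_*)/f$ and $b=(\mu+c_*)/f$, so that $h=ab$. Equation (S6) gives

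$$
\theta'=-\theta^2-\lambda\theta-1=-\frac{\omega^2}{\sin^2\omega\tau}<0,\qquad a'=1-\theta a,\qquad b'=-1-\theta b.
$$

Because $\theta$ decreases,

$$
f(\tau)=\int_0^\tau\theta f>\theta(\tau)[1-c_*(\tau)],\qquad
-f(\tau)=\int_\tau^{\pi/\omega}\theta f<\theta(\tau)[\mu+c_*(\tau)].
$$

These inequalities say that $a'>0$ and $b'<0$. Differentiating $h'=b-a-2\theta h$, we find

$$
h''+(3\theta+\lambda)h'=2h-2+\lambda(b-a). \tag{S8}
$$

Matching the simple poles on the two sides at each endpoint gives

$$
h'(0)=\frac{\lambda(1+\mu)}3>0,\qquad h'(\pi/\omega)=\frac{\lambda(1+\mu)}{3\mu}>0.
$$

One more derivative of Eq. (S8) yields

$$
h'''+(3\theta+\lambda)h''+(3\theta'-2)h'=\lambda(b'-a')<0.
$$

If the minimum of $h'$ were nonpositive, it would lie in the interior. There $h''=0$, $h'''\ge0$ and $(3\theta'-2)h'\ge0$, which contradicts the last equation. This proves the claim.

### 2. Proof of Result 2

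Wherever $s>0$, define the Prüfer variable $\tau(t)\in(0,\pi/\omega)$ by $k=\omega\cot\omega\tau$. Since $\dot k=-(k^2+\omega^2)\dot\tau$, Eq. (S5) gives

$$
\dot\tau\le1. \tag{S9}
$$

Below, $f$, $c_*$, $\theta$ and $h$ are evaluated at $\tau(t)$. Put

$$
A=\frac sf,\qquad p=Ac_*=\Big(k+\frac\lambda2\Big)s,\qquad\delta=\frac{\gamma-\lambda}2\ge0.
$$

Then

$$
-r\dot r=(p+\delta s)s,\qquad\dot s=(\theta-\delta)s. \tag{S10}
$$

Consider the function

$$
U=\sqrt{(1+\mu)^2r^2+4\mu hs^2}. \tag{S11}
$$

Since $h$ is bounded, $U$ extends continuously across the zeros of $s$, and $U(0)=1+\mu$. We will show that, away from the isolated zeros of $r$ and $s$,

$$
\dot U\le-(1-\mu)|\dot r|. \tag{S12}
$$

Let $M=(1-\mu)p+2\mu A$, which is positive because $c_*>-\mu$. Equation (S7) and the derivative of $hf^2$ give the identities

$$
M^2=(1+\mu)^2p^2+4\mu hs^2,\qquad s^2(h'+2\theta h)=s[2p-(1-\mu)A]. \tag{S13}
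$$

Using Eqs. (S9), (S10), (S13) and $h'>0$, we obtain

$$
\begin{aligned}
U\dot U&=-(1+\mu)^2(p+\delta s)s+4\mu h(\theta-\delta)s^2+2\mu h'\dot\tau s^2\\
&\le-(1-\mu)sM-\delta s^2\big[(1+\mu)^2+4\mu h\big].
\end{aligned}\tag{S14}
$$

On the other hand, $x=|\dot r|/s$ is at most one by Eq. (S4), and $xr=|p+\delta s|$. The triangle inequality in the plane gives

$$
xU\le\sqrt{(1+\mu)^2(p+\delta s)^2+4\mu hs^2}\le M+(1+\mu)\delta s. \tag{S15}
$$

Multiplying by $(1-\mu)s$ and comparing with Eq. (S14),

$$
(1-\mu)|\dot r|U\le(1-\mu)sM+(1-\mu^2)\delta s^2\le-U\dot U. \tag{S16}
$$

This proves Eq. (S12).

Finally, define the continuous function

$$
\ell=\frac{U-(1-\mu)r}{2\mu}.
$$

It satisfies $\ell(0)=1$, and $\ell\ge r$ because $U\ge(1+\mu)r$. By Eq. (S12) and $\mathcal N_*=\mu/(1-\mu)$,

$$
(\dot r)_+\le-\mathcal N_*\dot\ell.
$$

Thus $\ell$ is nonincreasing and $0\le r\le\ell\le1$. Since $\Phi'$ is nonnegative and nondecreasing,

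$$
\int_0^\infty\Phi'(r)(\dot r)_+dt\le\int_0^\infty\Phi'(\ell)(\dot r)_+dt\le-\mathcal N_*\int_0^\infty\Phi'(\ell)\dot\ell\,dt\le\mathcal N_*[\Phi(1)-\Phi(0)]. \tag{S17}
$$

This is Eq. (11).

### 3. The case of equality

Suppose a pair of states has total backflow $\mathcal N_*$. Then $\psi\not\equiv0$, and equality holds throughout Eq. (S17). The corresponding $\Phi$ in Eq. (10) is nonconstant, so $\Phi'>0$ on $(0,1]$. Hence Eq. (S16) is an equality almost everywhere.

Since $h>0$, the last step of Eq. (S16) forces $\delta=0$, and the first step of Eq. (S15) forces $x=1$. The former means $\Gamma\psi=\lambda\psi$. The latter means $\|v^\dagger\psi\|=\|\psi\|$, so that $vv^\dagger\psi=\psi$ and, by Eq. (S1), $Y\psi=0$.

Equation (S3) then gives $\psi(t)=if(t)v\chi(0)$. By Eq. (S2), $x\to\|v\chi(0)\|$ as $t\to0$. Thus $\|v\chi(0)\|=1$, and so $v^\dagger v\chi(0)=\chi(0)$. The orthonormal vectors $\chi(0)$ and $v\chi(0)$ therefore span an invariant subspace, on which $V-m=\sigma_x$ and $\Gamma={\rm diag}(0,\lambda)$. Restoring the unit of time gives the statement in Sec. IV.

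## C. Bath correlation and the role of the assumptions

The zero-mean operators form an invariant subspace of $T_t$. On it, Eq. (3) gives $\|T_tX\|\le e^{-\lambda t}\|X\|$, and Eq. (13) follows. Conversely, differentiating Eq. (13) at $t=0$ gives Eq. (3).

Next, consider one mode in (c), with coupling $g$ and detuning $\Delta$. At any fixed time, iterating Eq. (S2) gives

$$
-\frac{\dot r}r=g^2\int_0^te^{-\lambda u}\cos(\Delta u)\,du+O(g^4).
$$

At $t=3\pi/(2\Delta)$, the integral equals $(\lambda-\Delta e^{-3\pi\lambda/2\Delta})/(\lambda^2+\Delta^2)$, which is negative for $\Delta\ge4\lambda$. So there is backflow for all sufficiently small $g\ne0$.

Finally, add $\epsilon\sigma_z$ to the system Hamiltonian of the PBJ model, with $\epsilon,\xi\ne0$, and use the representation of (b). Now $J=\Pi V\Pi$ is not a multiple of $\Pi$. With $\chi=\Pi\Psi$ and $\psi=Q\Psi$, the equations are

$$
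\dot\chi=iJ\chi+iv^\dagger\psi,\qquad\dot\psi=iv\chi+(-\Gamma+iQVQ)\psi.
$$

Here $v\sigma_x=0$, while $z=vJ\sigma_x\ne0$. For small $t$, $\Lambda_t$ is close to the identity. So we can choose a traceless Hermitian $\chi(0)$, bounded as $t\to0$, for which $\chi(t)=\sigma_x+\frac{it}4J\sigma_x$. For $0\le u\le t$, the equations then give

$$
v\chi(t-u)=i\Big(\frac t4-u\Big)z+O(t^2),\qquad\psi(t)=\frac{t^2}4z+O(t^3).
$$

Therefore,

$$
r\dot r={\rm Re}(v\chi,i\psi)=\frac{t^3}{16}\|z\|^2+O(t^4),
$$

which is positive for small $t$. Since $\chi(0)$ is proportional to a difference of two states, their trace distance increases, whatever the value of $\kappa$.
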